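\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\vt}{\ensuremath{\mathrm{vt}}}
\newcommand{\ori}{\ensuremath{\mathrm{ori}}}
\newcommand{\bbox}{\rule{0.6em}{0.6em}}

\begin{document}

\title{Vector Timestamps on Incomplete Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Vector timestamps of length $k$ for an execution of a message-passing system
are distinct points of $\mathbb{R}^k$, one for each event, whose
coordinatewise order is the happened-before relation. For a graph $G$, let
$\vt(G)$ be the least length that suffices for every execution whose messages
travel along the edges of $G$, when the timestamps may be computed offline.
Charron-Bost proved that $\vt(K_n)=n$, and Vaidya and Kulkarni left the case
of a star open. We show that for every tree $T$, $\vt(T)$ is the least number
of orientations of $T$ in which every ordered pair of vertices is joined at
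least once by a directed path. For the star with $m$ leaves, the answer is
therefore the least $k$ with $\binom{k}{\lfloor k/2\rfloor}\geq m$. We also
show that every 2-connected graph on $n$ vertices needs length at least
$(n-1)/3$. For a connected graph whose largest block has $b$ vertices, length
$O(b\log n/\log b)$ suffices, and this order of magnitude is best possible.
\end{abstract}

\section{Introduction}
In an asynchronous distributed system, each of $n$ processes performs a
sequence of events, some of which send or receive messages. An event $e$
\emph{happened before} an event $f$, written $e\prec f$, if $f$ can be reached
from $e$ by moving forward along processes and along messages \cite{Lamport}.
\emph{Vector timestamps} of length $k$ assign distinct vectors
$\tau(e)\in\mathbb{R}^k$ to the events so that, for $e\neq f$, we have
$e\prec f$ exactly when $\tau(e)\leq\tau(f)$ in every coordinate. An
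\emph{online} algorithm has to fix $\tau(e)$ when $e$ occurs, whereas an
\emph{offline} algorithm sees the whole execution first.

Fidge \cite{Fidge} and Mattern \cite{Mattern} gave an online algorithm with
length $n$. Charron-Bost \cite{CB} observed that the least offline length for
an execution is the dimension of its partial order, and constructed executions
of dimension $n$. Thus no saving is possible in general, even offline. On the
other hand, Ward \cite{Ward} reported that typical computations with as many
as 300 processes have dimension less than 10.

\subsection{Incomplete networks}
In many systems a process can exchange messages only with its neighbours in a
fixed graph $G$. We denote by $\vt(G)$ the least $k$ such that every execution
on $G$ has vector timestamps of length $k$. Knowledge of $G$ has been used to
shorten timestamps for tasks related to causality \cite{MSV,RV}, and for
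systems in which all messages are synchronous \cite{GSM}.

The work closest to ours is that of Vaidya and Kulkarni \cite{VK,KV}. They
proved that online algorithms need length $n$ on every 2-connected graph, and
that on a star with $n\geq 3$ vertices the optimal online length is $n-1$.
They also designed timestamps with $2c+2$ entries for graphs with a vertex
cover of size $c$, but these are not compared coordinatewise. Their online
lower bounds do not apply to $\vt(G)$. They gave a preliminary offline result
for four processes, and left open whether offline algorithms can use short
vectors on stars \cite[Section~3]{VK}. Every interval order is contained in an
execution on some star, so the bounds of F\"uredi, Hajnal, R\"odl and Trotter
\cite{FHRT} for interval orders imply a lower bound of order $\log\log n$ for
stars. We know of no earlier upper bound smaller than $n-1$.

\subsection{Our results}
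We determine $\vt(T)$ for every tree $T$ in terms of its orientations (Theorem
\ref{treethm}). For the star with $m\geq 2$ leaves, this gives the exact value
$$\sigma(m):=\min\left\{k~\Big|~\binom{k}{\lfloor k/2\rfloor}\geq m\right\}
=\log m+\tfrac12\log\log m+O(1),$$
which answers the question of Vaidya and Kulkarni. Thus offline timestamps on
a star are exponentially shorter than online ones, but their length is not
bounded. Every tree with $\ell$ leaves has $\vt(T)=\Theta(\log\ell)$.

No such saving is available on a 2-connected graph. We show that
$\vt(G)\geq(n-1)/3$ for all of them (Theorem \ref{twothm}), which extends
Charron-Bost's bound up to a constant factor. Finally, if $G$ is connected and
its largest block has $b$ vertices, then $\vt(G)$ lies between $\Omega(b)$ and
$O(b\log n/\log b)$ (Theorem \ref{genthm}). The order of the upper bound is
attained for every $b$ (Theorem \ref{tightthm} and Corollary \ref{starcor}).
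We do not know whether the constant $1/3$ for 2-connected graphs can be
replaced by 1.

\section{Definitions and notations}
All graphs are finite and simple, and $\log$ means $\log_2$. A \emph{block} of
a connected graph with at least two vertices is a maximal 2-connected subgraph
or a bridge. The vertices of a graph are also called \emph{processes}.

An \emph{execution} $E$ on $G$ consists of a finite sequence of events at each
vertex, and a set of \emph{messages}. A message is an ordered pair of events
at adjacent vertices. The relation $\prec$ is the transitive closure of the
messages and the orders of the sequences, and it is required to be
irreflexive. An event that belongs to no message is \emph{idle}.

For convenience we let an event belong to several messages. This does not
affect $\vt(G)$: such an event can be replaced by its receives, followed by an
idle event, followed by its sends, and the old order is then an induced
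suborder of the new one. Nor does it matter whether channels are
first-in-first-out, because a message that is overtaken on its channel can be
deleted without changing $\prec$.

A \emph{linear extension} of $E$ is a listing of its events that respects
$\prec$. It \emph{reverses} the pair $(e,f)$ if it lists $f$ before $e$. A
\emph{realizer} is a nonempty family of linear extensions such that every pair
$(e,f)$ with $e\not\preceq f$ is reversed by some member.

\begin{lemma}[Dushnik and Miller \cite{DM}, Ore \cite{Ore}]\label{orelem}
An execution has vector timestamps of length $k$ if and only if it has a
realizer with at most $k$ members.
\end{lemma}

The next two lemmas are standard in dimension theory.

\begin{lemma}[Dushnik and Miller \cite{DM}]\label{crownlem}
If an execution has events $a_1,\ldots,a_r$ and $b_1,\ldots,b_r$ with
$a_i\not\preceq b_i$ for all $i$ and $a_i\prec b_j$ for all $i\neq j$, then
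every realizer has at least $r$ members.
\end{lemma}
\begin{proof}
A linear extension that reversed both $(a_i,b_i)$ and $(a_j,b_j)$ would
contain the cycle $b_i,a_i,b_j,a_j,b_i$.\hfill$\qed$
\end{proof}

\begin{lemma}[Hiraguchi \cite{Hira}]\label{hiralem}
Let $u$ be a process. Some linear extension reverses all pairs $(e,f)$ with
$e\not\preceq f$ and $e$ at $u$. Some linear extension reverses all pairs
$(e,f)$ with $e\not\preceq f$ and $f$ at $u$.
\end{lemma}
\begin{proof}
For the first claim, sort the events $x$ by the number of events $g$ at $u$
with $g\preceq x$, breaking ties by a fixed linear extension. The second claim
is dual to the first.\hfill$\qed$
\end{proof}

In particular, $\vt(G)\leq|V(G)|$. We say that $G$ \emph{splits at $c$} into
subgraphs $G_1$ and $G_2$ if $G=G_1\cup G_2$ and $V(G_1)\cap V(G_2)=\{c\}$.

\begin{lemma}\label{gluelem}
Let $G$ split at $c$ into $G_1$ and $G_2$. Let $E$ be an execution on $G$, and
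let $E_i$ consist of its events and messages in $G_i$.
\begin{enumerate}
\item[(a)] The order of $E_i$ is the restriction of the order of $E$.
\item[(b)] Any linear extensions $L_1$ of $E_1$ and $L_2$ of $E_2$ are
restrictions of a single linear extension of $E$.
\item[(c)] Some linear extension of $E$ reverses all pairs $(e,f)$ with $e$ in
$E_1$, $f$ in $E_2$ and $e\not\preceq f$.
\end{enumerate}
\end{lemma}
\begin{proof}
A causal chain that leaves $G_i$ and comes back does both through $c$, so the
detour can be replaced by steps along the process $c$. This gives (a).

Let $g_1,\ldots,g_r$ be the events at $c$, in order. They cut the remaining
events of $L_1$, and those of $L_2$, into gaps numbered $0,\ldots,r$. List gap
0 of $L_2$, gap 0 of $L_1$, the event $g_1$, gap 1 of $L_2$, gap 1 of $L_1$,
the event $g_2$, and so on. This listing $L$ respects all processes and
messages, which proves (b).

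For (c), use Lemma \ref{hiralem} to choose $L_1$ reversing all pairs $(e,g_j)$
with $e\not\preceq g_j$, and $L_2$ reversing all pairs $(g_j,f)$ with
$g_j\not\preceq f$. Let $(e,f)$ be as in (c). The events at $c$ that are not
equal to or above $e$ are $g_1,\ldots,g_i$ for some $i$, and they are all
listed before $e$. If $i<r$, then $e\preceq g_{i+1}$. Hence
$g_{i+1}\not\preceq f$, and $f$ is listed before $g_{i+1}$. So $L$ has listed
$f$, but not $e$, by the end of gap $i$ of $L_2$.\hfill$\qed$
\end{proof}

\begin{lemma}\label{minorlem}
If $H$ is a minor of $G$, then $\vt(H)\leq\vt(G)$.
\end{lemma}
\begin{proof}
This is clear for subgraphs, so let $H$ be obtained by contracting an edge
$uv$. Given an execution on $H$, replace each event $h$ of the merged process
by events $h^1$ at $v$, $h^2$ at $u$ and $h^3$ at $v$, with messages
$(h^1,h^2)$ and $(h^2,h^3)$. Keep the triples in their original order. A
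message received at $h$ is now received at $h^1$ if its sender is adjacent to
$v$, and at $h^2$ otherwise. A message sent at $h$ is now sent at $h^3$ if its
receiver is adjacent to $v$, and at $h^2$ otherwise. This is an execution on
$G$, and identifying $h$ with $h^2$ makes the old order an induced suborder of
the new one.\hfill$\qed$
\end{proof}

Two of our lower bounds use executions with constant delays. Let $G$ be
connected, let $\lambda$ assign a positive integer length to each edge, and
let $d$ be the resulting distance. The execution $E(G,\lambda,N)$ has events
$(v,0),\ldots,(v,N-1)$ at each vertex $v$. For adjacent $u$ and $v$, it has a
message from $(u,t)$ to $(v,t+\lambda(uv))$ whenever both events exist. Thus
$$(u,t)\preceq(v,t')\quad\Longleftrightarrow\quad t'-t\geq d(u,v).$$
A \emph{state} of a linear extension is an initial segment $S$ of it, and
$x_S(v)$ denotes the number of events of $v$ in $S$. Since $S$ is closed
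downwards,
\begin{equation}\label{lipeqn}
|x_S(v)-x_S(u)|\leq d(u,v)\quad\mbox{for all }u,v.
\end{equation}
The ordered pair $(u,v)$ is \emph{tight} in $S$ if $x_S(v)-x_S(u)=d(u,v)$. In
that case, by (\ref{lipeqn}), every edge of a shortest path from $u$ to $v$ is
tight in the direction of the path.

\begin{lemma}\label{tightlem}
Let $u\neq v$ and let $t$ be an integer with $0\leq t\leq N-d(u,v)$. Every
realizer of $E(G,\lambda,N)$ has a member with a state $S$ in which $(u,v)$ is
tight and $x_S(u)=t$.
\end{lemma}
\begin{proof}
Let $e=(u,t)$ and $f=(v,t+d(u,v)-1)$. As $e\not\preceq f$, some member lists
$f$ before $e$. The state $S$ that ends with $f$ has $x_S(v)=t+d(u,v)$ and
$x_S(u)\leq t$. By (\ref{lipeqn}), $x_S(u)=t$.\hfill$\qed$
\end{proof}

\section{Timestamps on trees}
Let $T$ be a tree with $n\geq2$ vertices. An orientation of $T$ \emph{covers}
an ordered pair $(u,v)$ of distinct vertices if it contains a directed path
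from $u$ to $v$. Let $\ori(T)$ be the least number of orientations that
together cover all such pairs.

\subsection{An upper bound}
We turn each orientation into one linear extension. Let $E$ be an execution on
$T$. By inserting idle events, we may assume that every process begins with an
idle event, and that every event which is not idle is immediately followed by
an idle one. The original order is an induced suborder of the new one, so this
is harmless.

\medskip
\noindent\textbf{Construction of $L_O$, for an orientation $O$:}\\
For each arc $u\rightarrow v$ of $O$, consider the part of $E$ on the edge
$uv$. By Lemmas \ref{hiralem} and \ref{gluelem}(a), it has a linear extension
that reverses all pairs $(e,f)$ with $e$ at $u$, $f$ at $v$ and
$e\not\preceq f$. Build up $T$ by adding one pendant edge at a time, and merge
these extensions using Lemma \ref{gluelem}(b). Let $L_O$ be the resulting
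linear extension of $E$.

\begin{lemma}\label{orientlem}
If $O$ covers $(u,v)$, then $L_O$ reverses every pair $(e,f)$ with $e$ at $u$,
$f$ at $v$ and $e\not\preceq f$.
\end{lemma}
\begin{proof}
We use induction on the length of the path from $u$ to $v$. For length 1 the
claim holds by construction. Otherwise, let $w\neq v$ be the second vertex of
the path. The first event at $w$ is idle, so it is not above $e$. Let $g$ be
the last event at $w$ that is not above $e$. Then $g$ is idle, since otherwise
the idle event following it would not be above $e$ either.

Suppose that $g\prec f$. As $g$ sends nothing, it has a successor $g'$ at $w$
with $g'\prec f$. The choice of $g$ gives $e\prec g'\prec f$, a contradiction.
Hence $g\not\preceq f$, and by induction $L_O$ lists $f$ before $g$. By
construction it lists $g$ before $e$.\hfill$\qed$
\end{proof}

\subsection{Tightness of the bound}
We now recover orientations from a realizer. A linear extension need not
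follow one orientation throughout, but we can arrange that it changes
orientation only rarely.

\medskip
\noindent\textbf{Construction of $E_T$:}\\
Root $T$ at a vertex $r$, and let $h$ be its height. Put $D_0=0$, and for
$0\leq i<h$ put
$$\lambda_i=8n^2(D_i+1),\qquad D_{i+1}=D_i+\lambda_i.$$
An edge between depths $i$ and $i+1$ is said to have \emph{level} $i$, and is
given length $\lambda_i$. A vertex of depth $i$ is then at distance $D_i$ from
$r$, and all distances are at most $\Lambda=2D_h$. Let $N=4\Lambda$ and
$E_T=E(T,\lambda,N)$.

\medskip
Let $L_1,\ldots,L_k$ be a smallest realizer of $E_T$, so that
$k\leq\vt(T)\leq n$. For $0\leq t\leq N$, let $S_j(t)$ be the shortest state
of $L_j$ that contains $t$ events of $r$. For an integer $t$ with
$\Lambda\leq t\leq N-\Lambda$ and for $0\leq i<h$, define the \emph{window}
$$W_j(t,i)=S_j(t+D_i+1)\setminus S_j(t-D_i).$$
Such a $t$ is \emph{good} if for every $j$, every $i$ and every edge $yz$ of
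level $i$, the window $W_j(t,i)$ contains fewer than $\lambda_i$ events of $y$
and $z$ together.

\begin{lemma}\label{goodlem}
There is a good $t$.
\end{lemma}
\begin{proof}
Fix $j$ and an edge $yz$ of level $i$. Each of the $2N$ events of $y$ and $z$
lies in $W_j(t,i)$ for at most $2D_i+1$ values of $t$. So the condition for
$j$ and $yz$ fails for at most $2N(2D_i+1)/\lambda_i<N/(2n^2)$ values of $t$.
There are fewer than $n^2$ choices of $j$ and $yz$, and there are
$2\Lambda+1>N/2$ values of $t$.\hfill$\qed$
\end{proof}

Fix a good $t$. Define an orientation $O_j$ by directing each edge towards the
end that has more events in $S_j(t)$, breaking ties arbitrarily.

\begin{lemma}\label{coverlem}
The orientations $O_1,\ldots,O_k$ cover all ordered pairs of distinct
vertices.
\end{lemma}
\begin{proof}
Let $u\neq v$. Let $P$ be the path from $u$ to $v$, let $a$ be its vertex
closest to $r$, and let $i_0$ be the depth of $a$. Apply Lemma \ref{tightlem}
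with $t-d(u,a)$ in place of $t$, which is allowed because
$\Lambda\leq t\leq N-\Lambda$. We get an index $j$ and a state $S$ of $L_j$ in
which every edge of $P$ is tight and $x_S(a)=t$. By (\ref{lipeqn}),
$|x_S(r)-t|\leq D_{i_0}$.

Let $yz$ be an edge of $P$, with $y$ before $z$ on $P$, and let $i$ be its
level. Since $i\geq i_0$, both $S$ and $S_j(t)$ contain $S_j(t-D_i)$ and are
contained in $S_j(t+D_i+1)$. They therefore differ only in events of
$W_j(t,i)$. We have $x_S(z)-x_S(y)=\lambda_i$, and as $t$ is good, this
difference changes by less than $\lambda_i$ when $S$ is replaced by $S_j(t)$.
So it stays positive, and $O_j$ directs $yz$ from $y$ to $z$. Thus $O_j$
covers $(u,v)$.\hfill$\qed$
\end{proof}

\begin{theorem}\label{treethm}
For every tree $T$ with at least two vertices, $\vt(T)=\ori(T)$.
\end{theorem}
\begin{proof}
If a family of orientations $O$ covers all pairs, then the extensions $L_O$
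form a realizer by Lemma \ref{orientlem}. (If $e\not\preceq f$ and both events
are at one process, then $f\prec e$ and every extension reverses the pair.)
Hence $\vt(T)\leq\ori(T)$ by Lemma \ref{orelem}. Lemma \ref{coverlem} gives
$\ori(T)\leq k\leq\vt(T)$.\hfill\bbox
\end{proof}

\begin{corollary}\label{starcor}
Every tree $T$ with $\ell\geq2$ leaves has $\vt(T)\geq\sigma(\ell)$, and
equality holds if $T$ is a star.
\end{corollary}
\begin{proof}
Given $k$ orientations, let $F_z$ be the set of those in which the edge at the
leaf $z$ points away from $z$. An orientation covering a pair $(z,z')$ of
leaves lies in $F_z\setminus F_{z'}$. If all pairs are covered, then the sets
$F_z$ are pairwise incomparable, and Sperner's theorem \cite{Sperner} gives
$\ell\leq\binom{k}{\lfloor k/2\rfloor}$.

For a star, take $k=\sigma(\ell)$ and choose the $F_z$ to be distinct subsets
of $\{1,\ldots,k\}$ of size $\lfloor k/2\rfloor$. These define $k$
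orientations that cover all pairs of leaves, and hence all pairs.\hfill\bbox
\end{proof}

The analogue of $\ori(T)$ for unordered pairs is the least dimension of an
isometric embedding of $T$ under the maximum norm \cite{FN}. Logarithmic upper
bounds for it go back to Linial, London and Rabinovich \cite{LLR}. We use the
following one.

\begin{lemma}[Brigham, Chartrand, Dutton and Zhang \cite{BCDZ}]\label{bcdzlem}
A tree with $\ell\geq2$ leaves has $\lceil1.441\log\ell\rceil$ orientations
such that every path is directed, one way or the other, in at least one of
them.
\end{lemma}

\begin{corollary}
For every tree $T$ with $\ell\geq2$ leaves,
$\log\ell\leq\vt(T)\leq2\lceil1.441\log\ell\rceil$.
\end{corollary}
\begin{proof}
The lower bound follows from Corollary \ref{starcor}. For the upper bound,
take the orientations of Lemma \ref{bcdzlem} together with their reverses, and
apply Theorem \ref{treethm}.\hfill\bbox
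\end{proof}

Chalmers \cite{Chalmers} has recently lowered the constant in Lemma
\ref{bcdzlem} to $1.163$, and this carries over to the corollary.

\section{Timestamps on 2-connected graphs}
Let $s$ and $t$ be distinct vertices of a graph $G$. A set
$A\subseteq V(G)\setminus\{s,t\}$ is an \emph{$(s,t)$-side} if it has an
ordering $y_1,\ldots,y_m$ in which every $y_i$ has a neighbour in
$\{s,y_1,\ldots,y_{i-1}\}$ and a neighbour in $\{y_{i+1},\ldots,y_m,t\}$. The
theorem on $st$-numberings can be stated as follows.

\begin{lemma}[Lempel, Even and Cederbaum \cite{LEC}]\label{stlem}
If the subgraph induced by $A\cup\{s,t\}$, with the edge $st$ added if it is
absent, is 2-connected, then $A$ is an $(s,t)$-side.
\end{lemma}

\subsection{An execution on two sides}
Suppose that $G$ consists of $s$, $t$ and two disjoint $(s,t)$-sides with
$m\geq1$ vertices each. Put $M=2m+1$. Rename $s$ as $0$, the vertices of the
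first side as $1,\ldots,m$, those of the second side as $m+1,\ldots,2m$, and
$t$ as $M$, following the ordering of each side. We call $1,\ldots,2m$ the
\emph{inner} vertices, and write $\Sigma(y)$ for the side containing an inner
vertex $y$. For every vertex $y$, put $y^*=M-y$. If $y$ is inner, then
$y^*\notin\Sigma(y)$.

Each inner vertex $y$ has a decreasing path $P_y$ to $0$ and an increasing
path $Q_y$ to $M$, whose inner vertices lie in $\Sigma(y)$. To \emph{relay}
along a path means that each vertex in turn receives a message from its
predecessor and then sends one to its successor.

\medskip
\noindent\textbf{Construction of the execution:}\\
Every process $y$ begins with an idle event $a_y$ and ends with an idle event
$b_y$. In between, the following four phases take place, one after another.
\begin{enumerate}
\item For $i=1,\ldots,2m$: process $0$ sends a message $\alpha_i$ to its
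neighbour on $P_{i^*}$, and this message stays in transit. Then we relay along
$P_i$ from $i$ to $0$.
\item For $i=2m,\ldots,1$: process $M$ sends a message $\beta_i$ to its
neighbour on $Q_{i^*}$, and this message stays in transit. Then we relay along
$Q_i$ from $i$ to $M$.
\item For $i=1,\ldots,2m$: $\alpha_i$ is delivered and relayed along $P_{i^*}$
up to $i^*$.
\item For $i=2m,\ldots,1$: $\beta_i$ is delivered and relayed along $Q_{i^*}$
down to $i^*$.
\end{enumerate}
The iteration of a phase with a given value of $i$ is called its \emph{round}
$i$.

\begin{lemma}\label{gossiplem}
For all vertices $i$ and $y$, we have $a_i\prec b_y$ if and only if
$i\neq y^*$.
\end{lemma}
\begin{proof}
Say that a process \emph{knows} $i$ if $a_i$ is equal to or below its latest
event, and that a message \emph{carries} what its sender knew when sending it.

After round $i$ of phase 1, an inner vertex $y$ knows only elements $j$ of
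$\Sigma(y)$ with $y\leq j\leq\max\{y,i\}$, by induction on the rounds. So $0$
then knows exactly $0,\ldots,i$, and $\alpha_i$ carries exactly
$0,\ldots,i-1$. Similarly, after round $i$ of phase 2, an inner vertex $y$
knows only elements $j$ of $\Sigma(y)$ with $j\geq\min\{y,i\}$. So $M$ then
knows exactly $i,\ldots,M$, and $\beta_i$ carries exactly $i+1,\ldots,M$.
Process $0$ receives only in phase 1, and process $M$ only in phase 2. This
proves the lemma for $y=0$ and $y=M$.

An inner vertex $y$ is the last stop of both $\alpha_{y^*}$ and $\beta_{y^*}$,
so it learns every $i\neq y^*$. It remains to show that it never learns $y^*$.

Round $i$ of phase 3 visits only vertices $y$ of $\Sigma(i^*)$ with
$y\leq i^*$, that is, with $y^*\geq i$. By induction on the rounds, after
round $i$ the knowledge of each inner vertex $y$ is contained in
$$\Sigma(y)\cup\{j~|~j<\min\{i,y^*\}\}.$$
Round $i$ of phase 4 visits only vertices $y$ of $\Sigma(i^*)$ with
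$y^*\leq i$, and it visits them in increasing order of $y^*$. By induction on
the rounds, and along the path within a round, the message that reaches $y$
carries only elements of $\Sigma(y)$, elements smaller than $y^*$, and
elements larger than $i$. After round $i$, the knowledge of each inner vertex
$y$ is thus contained in
$$\Sigma(y)\cup\{j~|~j<y^*\}\cup\{j~|~j>\max\{i,y^*\}\}.$$
This set does not contain $y^*$.\hfill$\qed$
\end{proof}

\begin{lemma}\label{sideslem}
If some minor of $G$ has vertices $s,t$ and two disjoint $(s,t)$-sides with at
least $m\geq1$ vertices each, then $\vt(G)\geq2m+2$.
\end{lemma}
\begin{proof}
Contracting the first vertex of a side into $s$ leaves a side with one vertex
fewer. By Lemma \ref{minorlem}, we may thus assume that $G$ consists of $s$,
$t$ and two sides of size exactly $m$. By Lemma \ref{gossiplem}, we can apply
Lemma \ref{crownlem} to the $2m+2$ pairs $(a_i,b_{i^*})$.\hfill$\qed$
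\end{proof}

\subsection{Finding two large sides}
We start from a well-known separator property, and include its short proof.

\begin{lemma}\label{cyclelem}
A 2-connected graph $G$ on $n$ vertices has a cycle $C$ such that every
component of $G-V(C)$ has at most $n/2$ vertices.
\end{lemma}
\begin{proof}
Choose $C$ so that the largest component $K$ of $G-V(C)$ is as small as
possible, and suppose that $|K|>n/2$. At least two vertices of $C$ have a
neighbour in $K$. Take an arc of $C$ between two such vertices with no such
vertex in its interior, and replace it by a path through $K$. The interior of
the arc has no neighbour in $K$. So each component outside the new cycle is
either a proper subset of $K$ or disjoint from $K$. In both cases it is
smaller than $K$, a contradiction.\hfill$\qed$
\end{proof}

\begin{lemma}\label{splitlem}
Let $G$ be 2-connected with $n\geq6m+2$ vertices, where $m\geq1$. Then some
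minor of $G$ has vertices $s,t$ and two disjoint $(s,t)$-sides with at least
$m$ vertices each.
\end{lemma}
\begin{proof}
Let $C=c_1c_2\ldots c_p$ be given by Lemma \ref{cyclelem}. Below,
``component'' means a component of $G-V(C)$. As $G$ is 2-connected, we have
the following property.
\begin{quote}
$(*)$ After the deletion of any one vertex of $G$, each remaining vertex of a
component $K$ still has a path to $C$ that stays in $K$ until its last vertex.
\end{quote}
Let $lo(K)<hi(K)$ be the least and the greatest index of a vertex of $C$ with
a neighbour in $K$. For $1\leq j\leq p$, define the disjoint sets
$$A_j=\{c_i~|~1<i<j\}\cup\bigcup_{hi(K)\leq j}K,\qquad
B_j=\{c_i~|~j<i\leq p\}\cup\bigcup_{lo(K)\geq j}K.$$
We have $|A_1|=0$ and $|A_p|=n-2$. Let $j\geq2$ be the least index with
$|A_j|\geq m$.

\setcounter{case}{0}
\begin{case}
$|B_j|\geq m$.
\end{case}
Let $s=c_1$ and $t=c_j$. The path $c_1\ldots c_j$ together with the edge $st$
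is a cycle or a single edge, so it stays connected when a vertex is deleted.
It contains all neighbours on $C$ of the components in $A_j$. By $(*)$ and
Lemma \ref{stlem}, $A_j$ is an $(s,t)$-side. The same argument with the path
$c_j\ldots c_pc_1$ shows that $B_j$ is an $(s,t)$-side.

\begin{case}
$|B_j|<m$.
\end{case}
Call a component $K$ \emph{crossing} if $lo(K)<j\leq hi(K)$. Every vertex
outside $A_{j-1}\cup B_j\cup\{c_1,c_{j-1},c_j\}$ lies in a crossing component.
These components therefore have at least $n-2(m-1)-3=n-2m-1$ vertices in
total.

Contract $c_1\ldots c_{j-1}$ to a vertex $s$, and $c_j\ldots c_p$ to a vertex
$t$. Then $s$ and $t$ are adjacent, and each crossing component has a
neighbour of $s$ and a neighbour of $t$. By this and $(*)$, any nonempty union
of crossing components induces a 2-connected graph together with $s$ and $t$.
So it is an $(s,t)$-side by Lemma \ref{stlem}.

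If some crossing component has at least $m$ vertices, take it as one side. It
has at most $n/2$ vertices, so the others have at least $n/2-2m-1\geq m$
vertices and form the second side. Otherwise, collect crossing components one
at a time until they have at least $m$ vertices. They then have at most $2m-2$
vertices, and at least $n-4m+1\geq m$ remain for the second side.\hfill$\qed$
\end{proof}

\begin{theorem}\label{twothm}
Every 2-connected graph $G$ on $n$ vertices satisfies
$(n-1)/3\leq\vt(G)\leq n$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma \ref{hiralem}. If $n\leq7$, then two
incomparable events already give $\vt(G)\geq2\geq(n-1)/3$. Otherwise, let
$m=\lfloor(n-2)/6\rfloor\geq(n-7)/6$. Lemmas \ref{sideslem} and \ref{splitlem}
give $\vt(G)\geq2m+2\geq(n-1)/3$.\hfill\bbox
\end{proof}

\section{Timestamps on arbitrary graphs}
\subsection{An upper bound}
For a block $B$ of a connected graph $G$ and a vertex $v$ of $B$, let $G_v$ be
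the component of $G-E(B)$ that contains $v$.

\begin{lemma}\label{reclem}
If $G$ splits at a vertex into $G_1$ and $G_2$, then
$$\vt(G)\leq2+\max\{\vt(G_1),\vt(G_2)\}.$$
If $B$ is a block of a connected graph $G$, then
$$\vt(G)\leq|V(B)|+\max_{v\in V(B)}\vt(G_v).$$
\end{lemma}
\begin{proof}
Let $E$ be an execution on $G$. For the first bound, take realizers of the
same size for its two parts, repeating members if necessary, and merge them in
pairs by Lemma \ref{gluelem}(b). This handles all pairs of events within a
part. Two applications of Lemma \ref{gluelem}(c) handle the other pairs.

For the second bound, merge realizers of the parts on the graphs $G_v$ in the
same way, attaching them one by one to an arbitrary linear extension of the
part on $B$. For each $v$, the graph $G$ splits at $v$ with $G_v$ as one part.
So one more extension handles all pairs $(e,f)$ with $e$ in $G_v$ and $f$
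outside $G_v$.\hfill$\qed$
\end{proof}

Write $\mu(G)=|V(G)|-1$. This quantity is additive over a split.

\begin{lemma}\label{upperlem}
Let $\beta\geq9$, and let $G$ be a connected graph with $\mu=\mu(G)\geq1$
whose blocks have at most $\beta$ vertices. Then
$\vt(G)\leq\beta+2\beta\log_\beta\mu$.
\end{lemma}
\begin{proof}
We use induction on $\mu$. If $G$ is a single block, then
$\vt(G)\leq|V(G)|\leq\beta$. So assume that $G$ has a cut vertex, and put
$\rho=\sqrt\beta\geq3$.

\setcounter{case}{0}
\begin{case}
$G$ splits into connected graphs $G_1,G_2$ with
$\mu(G_1),\mu(G_2)\geq\mu/\rho$.
\end{case}
Both parts have $\mu(G_i)\leq\mu(1-1/\rho)$. Since
$2\beta\log_\beta(1-1/\rho)\leq-2\sqrt\beta/\ln\beta\leq-2$, the claim follows
from the induction hypothesis and the first bound of Lemma \ref{reclem}.

\begin{case}
There is no such split.
\end{case}
A \emph{branch} at a cut vertex $c$ is the subgraph induced by $c$ and one
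component of $G-c$. No set of branches at $c$ has total $\mu$-value in
$[\mu/\rho,\mu-\mu/\rho]$. If all of them had value less than $\mu/\rho$, then
adding them one at a time would produce a total in $[\mu/\rho,2\mu/\rho]$,
which is impossible as $\rho\geq3$. So one branch at $c$ has value more than
$\mu-\mu/\rho$. Call it \emph{heavy}.

In the tree of blocks and cut vertices, direct an edge $cB$ towards $B$ if $B$
lies in the heavy branch at $c$, and towards $c$ otherwise. Every cut vertex
has an outgoing edge, so any sink is a block. Let $B$ be a sink. Then
$\mu(G_v)<\mu/\rho$ for every $v\in V(B)$. By induction, each $G_v$ with more
than one vertex satisfies
$$\vt(G_v)\leq\beta+2\beta\log_\beta(\mu/\rho)=2\beta\log_\beta\mu.$$
At least one $G_v$ has more than one vertex, so the second bound of Lemma
\ref{reclem} completes the proof.\hfill$\qed$
\end{proof}

\begin{theorem}\label{genthm}
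Let $G$ be a connected graph on $n\geq2$ vertices. Let $b$ be the number of
vertices in its largest block, let $\ell$ be the greatest number of leaves in
a spanning tree of $G$, and let $\beta=\max\{b,9\}$. Then
$$\max\{(b-1)/3,\ \sigma(\ell)\}\leq\vt(G)\leq\beta(1+2\log_\beta n).$$
\end{theorem}
\begin{proof}
The upper bound is Lemma \ref{upperlem}. By Lemma \ref{minorlem}, the lower
bound follows from Corollary \ref{starcor} applied to a spanning tree and, if
$b\geq3$, from Theorem \ref{twothm} applied to the largest block.\hfill\bbox
\end{proof}

\subsection{Tightness of the bound}
For $q\geq2$ and $h\geq1$, let $G_{q,h}$ be obtained from the complete rooted
$q$-ary tree of height $h$ by joining every two siblings. Its blocks are
cliques on $q+1$ vertices, and it has $n<q^{h+1}$ vertices. The words child,
ancestor, leaf, depth and tree path refer to the underlying tree.

\begin{lemma}\label{cliquelem}
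$\vt(G_{q,h})\geq h(q-1)$.
\end{lemma}
\begin{proof}
Let $G=G_{q,h}$ and $k=\vt(G)$. Let $e_1,\ldots,e_M$ be the edges of $G$. Fix
a positive integer $\delta$, and put
$$\lambda(e_i)=M\delta\,(2^{M+1}+2^i).$$
Any signed sum of the lengths of a nonempty set of edges is a nonzero multiple
of $M\delta$. Indeed, the corresponding signed sum of the numbers $2^i$ is
nonzero and has absolute value less than $2^{M+1}$. Also, any two edges
together are longer than any single edge. So if $z$ and $z'$ are leaves below
distinct siblings $u$ and $u'$, then the shortest path between them consists
of the tree path from $z$ to $u$, the edge $uu'$ and the tree path from $u'$
to $z'$.

Let $\Lambda$ be the greatest distance in $G$, let $N>\Lambda$, and take a
realizer of $E(G,\lambda,N)$ with $k$ members. Cut each member into
$\lceil nN/\delta\rceil$ consecutive \emph{pieces} of at most $\delta$ events.
The states of a piece $\Pi$ are the states whose last event is in $\Pi$. Let
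$F_\Pi$ be the set of edges that are tight, in some direction, in some state
of $\Pi$.

For any two vertices $y$ and $z$, the difference $x_S(z)-x_S(y)$ varies by
less than $\delta$ over the states $S$ of $\Pi$. Hence an edge of $F_\Pi$ is
tight in only one direction during $\Pi$. Moreover, $F_\Pi$ is a forest.
Otherwise, summing the differences around a cycle of $F_\Pi$ in one fixed
state would give a signed sum of edge lengths with absolute value less than
$M\delta$.

For a leaf $z$, let $top_\Pi(z)$ be the highest ancestor $u$ of $z$, possibly
$z$ itself, such that the tree path from $z$ to $u$ lies in $F_\Pi$. Let
$w_\Pi(z)$ be one more than the number of events of $z$ in $\Pi$. For an
ancestor $u$ of $z$, let $W(z,u)$ be the sum of $w_\Pi(z)$ over all pieces
$\Pi$, of all $k$ members, with $top_\Pi(z)=u$. For every leaf $z$ we have
\begin{equation}\label{budgeteqn}
\sum_uW(z,u)\leq k\,(N+nN/\delta+1).
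\end{equation}

Now let $p$ be a vertex with children $u_1,\ldots,u_q$, and for each $i$ let
$z_i$ be a leaf equal to or below $u_i$. We claim that
\begin{equation}\label{chargeeqn}
\sum_{i=1}^qW(z_i,u_i)\geq q(q-1)(N-\Lambda).
\end{equation}
For each piece $\Pi$, root the components of the forest formed by $F_\Pi$ on
$\{p,u_1,\ldots,u_q\}$, using $p$ as the root of its own component. Consider a
triple $(i,i',t)$ with $i\neq i'$ and $0\leq t<N-\Lambda$. By Lemma
\ref{tightlem}, some piece $\Pi$ has a state $S$ in which $(z_i,z_{i'})$ is
tight and $x_S(z_i)=t$. The shortest path from $z_i$ to $z_{i'}$ then lies in
$F_\Pi$. Let $u_g$, where $g\in\{i,i'\}$, be the end of the edge $u_iu_{i'}$
that is farther from the root of its component. Then $pu_g\notin F_\Pi$, and
therefore $top_\Pi(z_g)=u_g$. Charge the triple to $(\Pi,g)$.

All triples charged to $(\Pi,g)$ use the edge that leads from $u_g$ towards
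the root of its component, and they use it in the same direction. So they all
have the same $i$ and $i'$. Their values of $t$ are then distinct, and give
distinct values of $x_S(z_g)$. Since $x_S(z_g)$ takes at most $w_\Pi(z_g)$
values over the states of $\Pi$, at most $w_\Pi(z_g)$ triples are charged to
$(\Pi,g)$. This proves (\ref{chargeeqn}).

Fix a depth $j$ with $1\leq j\leq h$, and average (\ref{chargeeqn}) over all
$p$ of depth $j-1$ and all choices of the $z_i$. We find that for a uniformly
random leaf $z$ and its ancestor $u$ of depth $j$, the expected value of
$W(z,u)$ is at least $(q-1)(N-\Lambda)$. Summing over $j$ and using
(\ref{budgeteqn}), we get
$$h(q-1)(N-\Lambda)\leq k\,(N+nN/\delta+1).$$
Letting $N$ tend to infinity gives $h(q-1)\leq k(1+n/\delta)$. As $\delta$ is
arbitrary, the lemma follows.\hfill$\qed$
\end{proof}

\begin{theorem}\label{tightthm}
For every $b\geq3$, there are connected graphs $G$ with arbitrarily many
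vertices, all of whose blocks have $b$ vertices, such that
$$\vt(G)\geq\frac{b-2}{2}\cdot\frac{\log|V(G)|}{\log b}.$$
\end{theorem}
\begin{proof}
Take $G=G_{b-1,h}$. Then $|V(G)|<b^{h+1}\leq b^{2h}$, and Lemma
\ref{cliquelem} gives $\vt(G)\geq h(b-2)$.\hfill\bbox
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCDZ} R.~C. Brigham, G.~Chartrand, R.~D. Dutton and P.~Zhang. On the
dimension of trees. \emph{Discrete Mathematics}, 294:279--283, 2005.
\bibitem{Chalmers} L.~R. Chalmers. Isometric embeddings of trees: why 32
leaves can require six dimensions, and bounds for every tree.
arXiv:2608.16288, 2026.
\bibitem{CB} B.~Charron-Bost. Concerning the size of logical clocks in
distributed systems. \emph{Information Processing Letters}, 39:11--16, 1991.
\bibitem{DM} B.~Dushnik and E.~W. Miller. Partially ordered sets.
\emph{American Journal of Mathematics}, 63:600--610, 1941.
\bibitem{Fidge} C.~J. Fidge. Timestamps in message-passing systems that
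preserve the partial ordering. In \emph{Proc. 11th Australian Computer Science
Conference}, 1988.
\bibitem{FN} S.~L. Fitzpatrick and R.~J. Nowakowski. The strong isometric
dimension of finite reflexive graphs. \emph{Discussiones Mathematicae Graph
Theory}, 20:23--38, 2000.
\bibitem{FHRT} Z.~F\"uredi, P.~Hajnal, V.~R\"odl and W.~T. Trotter. Interval
orders and shift graphs. In \emph{Sets, Graphs and Numbers}, Colloq. Math.
Soc. J\'anos Bolyai 60, North-Holland, 1992.
\bibitem{GSM} V.~K. Garg, C.~Skawratananond and N.~Mittal. Timestamping
messages and events in a distributed system using synchronous communication.
\emph{Distributed Computing}, 19:387--402, 2007.
\bibitem{Hira} T.~Hiraguchi. On the dimension of orders. \emph{Science Reports
of Kanazawa University}, 4:1--20, 1955.
\bibitem{KV} S.~S. Kulkarni and N.~H. Vaidya. Effectiveness of delaying
timestamp computation. In \emph{Proc. PODC}, 2017.
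\bibitem{Lamport} L.~Lamport. Time, clocks, and the ordering of events in a
distributed system. \emph{Communications of the ACM}, 21:558--565, 1978.
\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum. An algorithm for planarity
testing of graphs. In \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach,
1967.
\bibitem{LLR} N.~Linial, E.~London and Y.~Rabinovich. The geometry of graphs
and some of its algorithmic applications. \emph{Combinatorica}, 15:215--245,
1995.
\bibitem{Mattern} F.~Mattern. Virtual time and global states of distributed
systems. In \emph{Parallel and Distributed Algorithms}, North-Holland, 1989.
\bibitem{MSV} S.~Meldal, S.~Sankar and J.~Vera. Exploiting locality in
maintaining potential causality. In \emph{Proc. PODC}, 1991.
\bibitem{Ore} O.~Ore. \emph{Theory of Graphs}. American Mathematical Society,
1962.
\bibitem{RV} L.~Rodrigues and P.~Ver\'{\i}ssimo. Causal separators for
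large-scale multicast communication. In \emph{Proc. ICDCS}, 1995.
\bibitem{Sperner} E.~Sperner. Ein Satz \"uber Untermengen einer endlichen
Menge. \emph{Mathematische Zeitschrift}, 27:544--548, 1928.
\bibitem{VK} N.~H. Vaidya and S.~S. Kulkarni. Efficient timestamps for
capturing causality. arXiv:1606.05962, 2016.
\bibitem{Ward} P.~A.~S. Ward. An offline algorithm for dimension-bound
analysis. In \emph{Proc. ICPP}, 1999.
\end{thebibliography}

\end{document}
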